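\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\s}{\mathfrak S}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newcommand{\PP}{\mathbf P}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\supp}{supp}

\title[Countable decompositions of the HHS boundary]{Relative hyperbolicity and countable decompositions\\ of the hierarchically hyperbolic boundary}
\author{Claude}
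\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quotients of the boundary of a hierarchically hyperbolic group come from relatively hyperbolic structures: they are the equivariant Hausdorff quotients that collapse every simplex and have countably many non-trivial fibers. This gives a criterion for relative hyperbolicity that, unlike the one of Abbott, Behrstock, and Russell, makes no assumption about any subgroup. We also prove that such a group is hyperbolic relative to wide subgroups exactly when each component of its simplicial boundary has finite diameter. The main tool is a finite-or-continuum dichotomy for horocycles in compactifications of finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

Negative curvature in a group can often be recognized at infinity. Bowditch and Yaman characterized hyperbolic and relatively hyperbolic groups by their actions on compact spaces \cite{Bow98,Yam}. When a relatively hyperbolic group has a second boundary, such as a Floyd boundary or a CAT(0) boundary, the Bowditch boundary is typically a quotient of it \cite{Ger12,Tran}.

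This paper treats the reverse problem for the \emph{hierarchically hyperbolic groups} (HHGs) of Behrstock, Hagen, and Sisto \cite{BHS}, a class containing mapping class groups and compact special groups. An HHG $(G,\s)$ comes with projections to a family of hyperbolic spaces. Durham, Hagen, and Sisto assembled the Gromov boundaries of these spaces into a simplicial complex $\partial_\Delta G$, and they put a second, compact topology on the same set \cite{DHS}. We write $\partial G$ for this compact space. Both objects are defined in terms of $\s$.

Abbott, Behrstock, and Russell proved that $G$ is hyperbolic relative to infinite index subgroups $H_1,\dots,H_k$ if and only if each $H_i$ is hierarchically quasiconvex and the limit sets of their cosets are disjoint subcomplexes whose complement is a non-empty set of isolated vertices \cite[Theorems 4.1 and 4.3]{ABR}. Their theorem follows the work of Hruska and Kleiner on isolated flats \cite{HK} and of Behrstock and Hagen on cubulated groups \cite{BH}, and it builds on a criterion of Russell \cite{Rus}. To apply it, one must already have the subgroups and know that they are hierarchically quasiconvex, which is a condition on the interior geometry of $G$.

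Our first result needs only the boundary and the action on it. Call a family $\mc L$ of subcomplexes of $\partial_\Delta G$ \emph{admissible} if
\begin{itemize}
\item $\mc L$ is $G$--invariant and its members are pairwise disjoint;
\item each member has at least two points and is not the whole boundary; and
\item every point outside the members is an isolated vertex.
\end{itemize}
Let $\partial G/\mc L$ be the space obtained by collapsing each member to its own point. A \emph{peripheral structure} on $G$ is a finite, possibly empty, collection of infinite subgroups of infinite index relative to which $G$ is hyperbolic.

\begin{thm}\label{thm:main}
Let $(G,\s)$ be an HHG that is not virtually cyclic, and let $\mc L$ be an admissible family. The following are equivalent.
\begin{enumerate}
\item $\mc L$ is the family of limit sets of the cosets of a peripheral structure on $G$.
\item $\mc L$ is countable and $\partial G/\mc L$ is Hausdorff.
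\item $\mc L$ has fewer than $2^{\aleph_0}$ members and $\partial G/\mc L$ is Hausdorff.
\end{enumerate}
Every peripheral structure arises from such a family. In particular, $G$ has a peripheral structure if and only if some countable admissible family has a Hausdorff quotient.
\end{thm}

In (2) and (3), we do not assume that $\mc L$ has finitely many orbits, that its members are limit sets, or that their stabilizers are hierarchically quasiconvex, finitely generated, or even infinite. These are all conclusions. The hypotheses of \cite{ABR} imply (2) by a short argument; see Remark~\ref{rem:ABR}.

Abbott, Behrstock, and Russell also showed that collapsing the peripheral limit sets produces the Bowditch boundary \cite[Theorem 5.1]{ABR}. We obtain a converse in the form of a dichotomy.

\begin{thm}\label{thm:maps}
Let $(G,\s)$ be an HHG that is not virtually cyclic. Let $f\colon\partial G\to M$ be a continuous equivariant surjection onto a Hausdorff $G$--space with at least two points, and suppose $f$ is constant on each simplex. Then $G$ acts on $M$ as a convergence group, and exactly one of the following holds.
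\begin{enumerate}
\item $M$ is the Bowditch boundary of a peripheral structure on $G$, and the fibers of $f$ with more than one point are the limit sets of the peripheral cosets.
\item At least $2^{\aleph_0}$ fibers of $f$ have more than one point.
\end{enumerate}
\end{thm}

We are not aware of an earlier proof of this even for hyperbolic groups. The closest results are due to C.~Yang and W.~Yang \cite{YY} and C.~Yang \cite{Yang}, who show that a non-elementary convergence action with countably many non-conical limit points is geometrically finite. Theorem~\ref{thm:maps} counts a smaller set: a Cannon--Thurston map is injective over conical points, but it can be injective over non-conical points as well \cite{JKLO}.

When the members of $\mc L$ are the components of $\partial_\Delta G$, we can dispense with the Hausdorff hypothesis too. Conditions (2) and (3) below involve neither the topology of $\partial G$ nor the action of $G$. Recall that a group is \emph{wide} if its asymptotic cones have no cut points.

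\begin{thm}\label{thm:wide}
For an HHG $(G,\s)$ that is not virtually cyclic, the following are equivalent.
\begin{enumerate}
\item $G$ is wide or has a peripheral structure consisting of wide subgroups.
\item Each component of $\partial_\Delta G$ is a point or a join.
\item Each component of $\partial_\Delta G$ has a $1$--skeleton of finite diameter.
\item Each component of $\partial_\Delta G$ is closed in $\partial G$.
\end{enumerate}
\end{thm}

A special case is the hierarchical counterpart of the theorem of Hruska and Kleiner.

\begin{cor}\label{cor:flats}
Let $(G,\s)$ be an HHG that is not virtually abelian. Then $G$ is hyperbolic relative to virtually abelian subgroups if and only if each component of $\partial_\Delta G$ is a finite complex. In this case each component is a point or a sphere.
\end{cor}

Neither hypothesis in Theorem~\ref{thm:main}(2) can be omitted, and hierarchical quasiconvexity cannot simply be deleted from the criterion of \cite{ABR}. We do not decide whether it can be weakened to finite generation; see Question~\ref{q:fg}.

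Our main tool is not specific to HHGs. In a compactification of a group, a \emph{horocycle} is a line whose two ends converge to the same point. Under a visibility assumption, a Cantor--Bendixson argument shows that the horocycles through the identity have either finitely many or at least continuum many endpoints. In the finite case the action on pairs of boundary points is cocompact, and a theorem of Gerasimov \cite{Ger09} gives relative hyperbolicity. The precise statement is Theorem~\ref{thm:horo}.

\subsection{Organization of the paper}
Section~\ref{sec:background} states the results we use from the literature. Section~\ref{sec:horo} proves the dichotomy for horocycles, and Section~\ref{sec:quotients} applies it to prove Theorems~\ref{thm:main} and~\ref{thm:maps}. Section~\ref{sec:components} studies the components of the simplicial boundary and proves Theorem~\ref{thm:wide} and Corollary~\ref{cor:flats}. Section~\ref{sec:sharp} gives the examples showing that the hypotheses are needed.

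\section{Background on hierarchical structures and convergence actions}\label{sec:background}

Throughout, $G$ is a group that is not virtually cyclic, with a finite symmetric generating set $\Sigma$ and word metric $d$. We write $B(r)$ for the closed $r$--ball about $1$ and $\mc N_r(Y)$ for the closed $r$--neighborhood of $Y$.

\subsection{Hierarchically hyperbolic groups}
The full definition is in \cite[Definitions 1.1 and 1.21]{BHS}. An HHG structure provides a set $\s$ of \emph{domains}, on which $G$ acts with finitely many orbits, and for each $U\in\s$ a geodesic space $\mc CU$ and a projection $\pi_U\colon G\to\mc CU$. Two distinct domains are either properly nested ($\propnest$), orthogonal ($\perp$), or transverse ($\trans$), and $G$ preserves these relations. If $U\propnest W$ or $U\trans W$, there is a non-empty set $\rho^U_W\subseteq\mc CW$.

The group acts by isometries $g\colon\mc CU\to\mc C(gU)$. By \cite[Section 2.1]{DHScorr}, we may assume $g\pi_U(x)=\pi_{gU}(gx)$ and $g\rho^U_W=\rho^{gU}_{gW}$. We may also take each $\pi_U(x)$ to be a single point, by choosing a point in each $\pi_U(1)$ and translating. We write $d_U(x,y)$ for the distance between $\pi_U(x)$ and $\pi_U(y)$.

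There is a constant $E\ge1$ with the following properties.
\begin{itemize}
\item[(H1)] Each $\mc CU$ is $E$--hyperbolic, and is either unbounded or of diameter at most $E$. Each $\pi_U$ is $E$--Lipschitz and $E$--coarsely onto. Each $\rho^U_W$ has diameter at most $E$.
\item[(H2)] If $T\nest U$ and $U\perp W$, then $T\perp W$. No domain is orthogonal to itself, and a pairwise orthogonal set has at most $E$ elements.
\item[(H3)] If $U\trans W$, then $\min\{d_U(x,\rho^W_U),d_W(x,\rho^U_W)\}\le E$ for all $x\in G$.
\item[(H4)] If $U\propnest W$ and $d_U(x,y)>E$, then each geodesic from $\pi_W(x)$ to $\pi_W(y)$ meets $\mc N_E(\rho^U_W)$.
\item[(H5)] The distance $d(x,y)$ is bounded in terms of $\sup_U d_U(x,y)$. For fixed $x,y$, only finitely many $U$ satisfy $d_U(x,y)\ge E$.
\item[(H6)] Given pairwise orthogonal $U_i$ and points $u_i\in\mc CU_i$, there is $x\in G$ with $d_{U_i}(x,u_i)\le E$ for all $i$, and with $d_T(x,\rho^{U_i}_T)\le E$ whenever $\rho^{U_i}_T$ is defined.
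\item[(H7)] Given $U\in\s$ and $x,y\in G$, there is a point $x*_Uy\in G$ whose projection to $\mc CT$ is $E$--close to $\pi_T(x)$ if $T\nest U$, to $\pi_T(y)$ if $T\perp U$, and to $\rho^U_T$ otherwise.
\end{itemize}
Besides the axioms, this list uses \cite[Lemma 2.1]{BHS}, the distance formula \cite[Theorem 4.5]{BHS}, and the product regions of \cite[Construction 5.10]{BHS}. In addition, any two points of $G$ are joined by a \emph{hierarchy path}, a uniform quasi-geodesic whose projections are uniform unparametrized quasi-geodesics \cite[Theorem 4.4]{BHS}.

A subgroup $H$ is \emph{hierarchically quasiconvex} if the sets $\pi_U(H)$ are uniformly quasiconvex and $d(x,H)$ is bounded in terms of $\sup_Ud_U(x,H)$. For arbitrary subgroups we have the following theorem of Petyt and Spriano.

\begin{thm}[{\cite[Theorem 5.1]{PS}}]\label{thm:eyries}
Let $H$ be any subgroup of an HHG. There is a finite $H$--invariant set of pairwise orthogonal domains, the \emph{eyries} of $H$, such that $H$ has unbounded projection to each eyrie, and each domain $U$ with $\pi_U(H)$ unbounded is nested in an eyrie.
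\end{thm}

\subsection{The boundary of an HHG}
The vertex set of $\partial_\Delta G$ is $\bigsqcup_U\partial\mc CU$, and a set of vertices spans a simplex when their domains are pairwise orthogonal. The \emph{vertices of a point} $p$ are those of the smallest simplex containing it, and $\supp(p)$ is the set of their domains. A \emph{component} always means a component of the complex $\partial_\Delta G$, and a \emph{join} means a join of two non-empty complexes.

We use only two facts about the topology on $\overline G=G\cup\partial G$.
\begin{itemize}
\item[(B1)] The space $\overline G$ is compact, Hausdorff, and first countable, and $G$ is an open, dense, discrete subset. Left multiplication extends to an action by homeomorphisms that is simplicial on $\partial_\Delta G$.
\item[(B2)] If $x_n\in G$ converges to $p\in\partial G$ and $\xi\in\partial\mc CU$ is a vertex of $p$, then $\pi_U(x_n)\to\xi$.
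\end{itemize}
First countability and (B2) come from the definition of the basic neighborhoods in \cite[Section 2]{DHS}. For the rest, see \cite[Proposition 2.17, Theorem 3.4, Corollary 6.1]{DHS}. The \emph{limit set} $\Lambda(Y)$ of $Y\subseteq G$ is the intersection of the closure of $Y$ with $\partial G$.

\subsection{Peripheral structures}
The \emph{Bowditch boundary} $\partial(G,\mc P)$ of a peripheral structure $\mc P$ is the Gromov boundary of the associated cusped space. An action on a compact Hausdorff space is a \emph{convergence action} if it is properly discontinuous on triples of distinct points.

\begin{thm}[Gerasimov \cite{Ger09}, Yaman \cite{Yam}; see also \cite{Hru}]\label{thm:GY}
Suppose a finitely generated group $G$ has a convergence action on a non-empty, perfect, compact metrizable space $M$ that is cocompact on pairs of distinct points. Then $M$ is equivariantly homeomorphic to $\partial(G,\mc P)$ for some peripheral structure $\mc P$.
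\end{thm}

From \cite{ABR} we use the description of the boundary of a group already known to be relatively hyperbolic, and the characterization of wide subgroups.

\begin{thm}[{\cite[Theorems 4.1, 5.1, and 6.5]{ABR}}]\label{thm:ABR}
Let $(G,\s)$ be an HHG.
\begin{enumerate}
\item If $\mc P$ is a peripheral structure, then its members are hierarchically quasiconvex. The limit sets of the peripheral cosets are subcomplexes, distinct cosets have disjoint limit sets, and the remaining points form a non-empty set of isolated vertices.
\item In this situation, the inclusion of $G$ into the cusped space extends continuously to a quotient map $\Psi\colon\partial G\to\partial(G,\mc P)$. Distinct points have the same image exactly when they lie in the limit set of one peripheral coset.
\item An infinite hierarchically quasiconvex subgroup is wide exactly when its limit set is a join.
\end{enumerate}
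\end{thm}

For $\mc P=\emptyset$, the first two items are contained in \cite[Section 4]{DHS}.

\section{Counting horocycles in a compactification}\label{sec:horo}

In this section we prove our main tool. No hierarchical structure is assumed. We first describe the paths and compactifications to which it applies.

\begin{defn}
A \emph{path system} is a $G$--invariant set $\mc Q$ of finite edge paths in the Cayley graph that is closed under subpaths and reversal and satisfies the following.
\begin{itemize}
\item Any two elements of $G$ are joined by a path in $\mc Q$.
\item For each $r$ there is $\ell(r)$ such that every path in $\mc Q$ whose endpoints are at distance at most $r$ has length at most $\ell(r)$.
\end{itemize}
A \emph{ray} or \emph{line} is a one-sided or two-sided infinite edge path $\gamma=(\gamma_i)$ whose finite subpaths all belong to $\mc Q$.
\end{defn}

The rays with $\gamma_0=1$ form a compact space $\mc R$ under pointwise convergence. The lines with $\gamma_0=1$ likewise form a compact space $\mc Z$.

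By a \emph{compactification} we mean a compact Hausdorff space $\overline M=G\sqcup M$ in which $G$ is open, dense, and discrete, and to which left multiplication extends by homeomorphisms. An \emph{entourage} is a closed symmetric neighborhood of the diagonal in $\overline M\times\overline M$. Since we do not assume metrizability, we use nets.

\begin{defn}
A compactification is \emph{$\mc Q$--visible} if for each entourage $\uu$ there is $r(\uu)$ such that $(x,y)\in\uu$ whenever $x$ and $y$ are joined by a path in $\mc Q$ that misses $B(r(\uu))$. A \emph{horocycle based at} $m\in M$ is a line that converges to $m$ in both directions.
\end{defn}

Visibility is modeled on Karlsson's lemma for Floyd boundaries \cite{Kar}. Horocycles were used in this sense by Gerasimov and Potyagailo \cite{GP}.

\begin{thm}\label{thm:horo}
Let $\overline M=G\sqcup M$ be a $\mc Q$--visible compactification with $|M|\ge2$. Then $G$ acts on $M$ as a convergence group. If fewer than $2^{\aleph_0}$ points are bases of horocycles, then $M$ is equivariantly homeomorphic to the Bowditch boundary of a peripheral structure on $G$.
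\end{thm}

Fix $\mc Q$ and $\overline M$ as in the theorem. Let $V\subseteq M$ be the set of bases of horocycles passing through $1$, and put
\[N(m)=\{g\in G: g^{-1}m\in V\}.\]
Thus $N(m)$ is the union of the horocycles based at $m$. The first lemma collects routine consequences of visibility. Its last item follows Karlsson's argument.

\begin{lem}\label{lem:visible}
\leavevmode
\begin{enumerate}
\item Every ray converges to a point of $M$, the endpoint maps $e_\pm\colon\mc Z\to M$ are continuous, and $V$ is compact.
\item The only possible accumulation point of $N(m)$ is $m$. In particular, $N(a)\cap N(b)$ is finite when $a\ne b$.
\item Any two distinct points of $M$ are the endpoints of a line.
\item If $g_\alpha\to a\in M$ and $g_\alpha^{-1}\to b\in M$, then $g_\alpha x\to a$ uniformly for $x$ in compact subsets of $\overline M-\{b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After time $\ell(r(\uu))$, a ray in $\mc R$ misses $B(r(\uu))$. The locally constant maps $\gamma\mapsto\gamma_n$ on $\mc R$ are therefore uniformly Cauchy, so they converge to a continuous map into $M$. Hence $e_\pm$ are continuous, and $V=e_+(\{e_+=e_-\})$ is compact.

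(2) Let $r=r(\uu)$, and let $g$ lie on a horocycle based at $m$, with $d(1,g)>r+\ell(2r)$. One of the two subrays starting at $g$ misses $B(r)$, so $(g,m)\in\uu$.

(3) Take nets $x_\alpha\to a$ and $y_\alpha\to b$ in $G$, where $a\ne b$, and join $x_\alpha$ to $y_\alpha$ by $\gamma^\alpha\in\mc Q$. These paths eventually meet a fixed ball $B(r)$. Parametrize them so that $\gamma^\alpha_0\in B(r)$, and pass to a subnet converging to a line $\gamma$. If $n>\ell(r+r(\uu))$, then $(\gamma^\alpha_n,y_\alpha)\in\uu$, and so $(\gamma_n,b)\in\uu$. Thus $\gamma_n\to b$, and in the same way $\gamma_{-n}\to a$.

(4) Given a compact set $K$ missing $b$, choose open sets $O\supseteq K$ and $O_b\ni b$ with disjoint closures. All paths in $\mc Q$ from $O_b$ to $O$ meet some ball $B(r)$. If $g_\alpha^{-1}\in O_b$ and $x\in O\cap G$, then a path in $\mc Q$ from $1$ to $g_\alpha x$ contains a point $z\in g_\alpha B(r)$. Once $d(1,g_\alpha)$ is large, independently of $x$, both the subpath from $z$ to $g_\alpha x$ and any path in $\mc Q$ from $g_\alpha$ to $z$ miss $B(r(\uu))$. Then $(g_\alpha,z)$ and $(z,g_\alpha x)$ lie in $\uu$. So each closed neighborhood of $a$ eventually contains $g_\alpha(O\cap G)$, and by density it contains $g_\alpha O$.
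\end{proof}

Next we show that an orbit segment staying near a finite set is shadowed by one inside that set.

\begin{lem}\label{lem:shadow}
Each finite set $F\subseteq M$ has an open neighborhood $O$ in $M$ with the following property. If $(\gamma_i)$ is a finite or infinite edge path and $m\in M$ satisfies $\gamma_i^{-1}m\in O$ for all $i$, then some $m'\in M$ satisfies $\gamma_i^{-1}m'\in F$ for all $i$.
\end{lem}

\begin{proof}
Choose open neighborhoods $O_c$ of the points $c\in F$ such that, for $s\in\Sigma\cup\{1\}$, the sets $sO_c$ and $O_{c'}$ are disjoint unless $sc=c'$. Let $O$ be their union, and define $c_i$ by $\gamma_i^{-1}m\in O_{c_i}$. If $\gamma_{i+1}=\gamma_is$, then $\gamma_i^{-1}m\in O_{c_i}\cap sO_{c_{i+1}}$, so $c_i=sc_{i+1}$. Hence $m'=\gamma_ic_i$ does not depend on $i$.
\end{proof}

The next proposition is the heart of the argument.

\begin{prop}\label{prop:CB}
If $|V|<2^{\aleph_0}$, then $V$ is finite.
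\end{prop}

\begin{proof}
Call a closed set $A\subseteq V$ \emph{extendable} if for each $m\in A$ there is $\gamma\in\mc R$ with $\gamma_i^{-1}m\in A$ for all $i\ge0$. We say that $\gamma$ is a \emph{witness} for $m$. Let $V^{(\beta)}$ denote the Cantor--Bendixson derivatives of $V$.

\begin{claim}
Each $V^{(\beta)}$ is extendable.
\end{claim}

\begin{proof}
For $V$ itself, half of a horocycle is a witness. Suppose $A$ is extendable and $m$ is a non-isolated point of $A$. Take a net $m_\alpha\to m$ in $A-\{m\}$ whose witnesses $\gamma^\alpha$ converge to some $\gamma\in\mc R$. For each $i$ we eventually have $\gamma^\alpha_i=\gamma_i$. The points $\gamma_i^{-1}m_\alpha$ then lie in $A-\{\gamma_i^{-1}m\}$ and converge to $\gamma_i^{-1}m$. So $\gamma$ is a witness for $m$ in the derived set of $A$.

At a limit ordinal, the sets of witnesses for $m$ at the earlier stages are nested, non-empty, closed subsets of $\mc R$. They have a common point by compactness.
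\end{proof}

Suppose $V$ is infinite. A non-empty compact Hausdorff space without isolated points has at least $2^{\aleph_0}$ points, so $V^{(\beta)}$ is eventually empty. Let $\eta>0$ be the least ordinal for which $F=V^{(\eta)}$ is finite, and let $O$ be the neighborhood of $F$ from Lemma~\ref{lem:shadow}.

There is $\beta<\eta$ such that $V^{(\beta)}-O$ is finite. Indeed, if $\eta=\beta+1$, then this set is compact and discrete. If $\eta$ is a limit ordinal, then it is empty for some $\beta<\eta$ by compactness. The set $A=V^{(\beta)}$ is infinite and extendable. Choose distinct points $m_k\in A-F$, with witnesses $\gamma^k$.

If $(\gamma^k_i)^{-1}m_k\in O$ for all $i$, then Lemma~\ref{lem:shadow} gives $m'\in F$ with $\gamma^k\subseteq N(m')\cap N(m_k)$. This contradicts Lemma~\ref{lem:visible}(2). So there is a first time $i_k$ such that $g_k=\gamma^k_{i_k}$ satisfies $g_k^{-1}m_k\in A-O$. After passing to a subsequence, $g_k^{-1}m_k=a$ is independent of $k$. The points $m_k=g_ka$ are distinct, so $i_k\to\infty$.

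Applying Lemma~\ref{lem:shadow} up to time $i_k-1$ gives $c_k\in F$ with $(\gamma^k_i)^{-1}c_k\in F$ for $0\le i<i_k$. The point $g_k^{-1}c_k$ lies in the finite set $\Sigma F$, so we may assume it equals a fixed point $b$. Since $m_k\notin F$, we have $a\ne b$. Now
\[g_k^{-1}\gamma^k_i\in N(a)\cap N(b)\qquad\text{for }0\le i<i_k.\]
The finite set $N(a)\cap N(b)$ thus contains arbitrarily long paths from $\mc Q$, which is impossible in a path system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
\textbf{Step 1:} $M$ is perfect and the action is a convergence action.

Suppose $|M|=2$, and let $\gamma$ be a line joining the two points. By visibility, every translate of $\gamma$ meets a fixed ball, so $G$ lies in a bounded neighborhood of $\gamma$. Then $\gamma\colon\mathbb Z\to G$ is a coarse equivalence and $G$ is virtually cyclic, contrary to our standing assumption. Thus $|M|\ge3$.

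Each $a\in M$ is the limit of a net $g_\alpha$ whose inverses converge to some $b$. Applying Lemma~\ref{lem:visible}(4) to two distinct points of $M-\{b\}$ shows that $a$ is not isolated.

If the action on triples were not properly discontinuous, there would be such a net $g_\alpha$ and triples $t_\alpha\to t$ with $g_\alpha t_\alpha\to t'$, where $t$ and $t'$ are triples of distinct points. Two coordinates of $t$ differ from $b$, so two coordinates of $t'$ equal $a$, a contradiction.

\medskip\noindent\textbf{Step 2:} If fewer than $2^{\aleph_0}$ points are bases of horocycles, the action on pairs is cocompact.

By Proposition~\ref{prop:CB}, the set $V$ is finite. Let $O$ be its neighborhood from Lemma~\ref{lem:shadow}, and set
\[K=\{(e_-(\gamma),e_+(\gamma)):\gamma\in\mc Z,\ e_+(\gamma)\notin O\}.\]
This set is compact, and it misses the diagonal because $V\subseteq O$. Let $\gamma$ be a line from $a$ to $b\ne a$. If $\gamma_i^{-1}b\in O$ for all $i\in\mathbb Z$, then $\gamma\subseteq N(m')$ for some $m'$, which forces $a=m'=b$. So $\gamma_i^{-1}(a,b)\in K$ for some $i$.

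\medskip\noindent\textbf{Step 3:} In this case $M$ is a Bowditch boundary.

By Step 2, the complement of the diagonal in $M\times M$ is a countable union of compact sets. A compact Hausdorff space with a $G_\delta$ diagonal is metrizable, so Theorem~\ref{thm:GY} applies.
\end{proof}

\section{Quotients of the boundary of an HHG}\label{sec:quotients}

From now on $(G,\s)$ is an HHG. We first construct a path system and show that it satisfies visibility up to components of the boundary. We then prove Theorems~\ref{thm:main} and~\ref{thm:maps}, and finish with a test for the Hausdorff condition.

\subsection{Monotone paths}
Given $\lambda\ge0$, call an injective edge path $\gamma$ \emph{monotone} if
\begin{equation}\label{eq:mono}
d_W(\gamma_i,\gamma_j)+d_W(\gamma_j,\gamma_k)\le d_W(\gamma_i,\gamma_k)+\lambda
\qquad\text{for all }i\le j\le k\text{ and }W\in\s.
\end{equation}
By the Morse lemma, a hierarchy path interpolated to an edge path satisfies \eqref{eq:mono} with a uniform constant. Erasing loops preserves the inequality. We may therefore fix $\lambda$ so that any two points are joined by a monotone path.

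By \eqref{eq:mono}, (H1), and (H5), the diameter of a finite monotone path is bounded in terms of the distance between its endpoints. By injectivity, so is its length. The finite monotone paths thus form a path system $\mc Q$. By the definition of hierarchical quasiconvexity, monotone paths with endpoints in a hierarchically quasiconvex subgroup stay uniformly close to it.

For a vertex $\xi\in\partial\mc CW$, let $h_\xi(x)$ be the Gromov product of $\pi_W(x)$ and $\xi$ based at $\pi_W(1)$. Say that a sequence $(x_n)$ in $G$ \emph{heads to} $\xi$ if $h_\xi(x_n)\to\infty$, that is, if $\pi_W(x_n)\to\xi$. By (B1) and (B2), every unbounded sequence has a subsequence that heads to some vertex.

The function $h_\xi$ changes by a uniformly bounded amount along each edge. If $z$ lies on a monotone path from $x$ to $y$, then $\pi_W(z)$ is uniformly close to a geodesic from $\pi_W(x)$ to $\pi_W(y)$. Hyperbolicity then gives a uniform constant $C$ with
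\begin{equation}\label{eq:h}
\min\{h_\xi(x),h_\xi(y)\}-C\le h_\xi(z)\le\max\{h_\xi(x),h_\xi(y)\}+C.
\end{equation}

\begin{lem}\label{lem:heads}
If $(x_n)$ heads to two distinct vertices, then they are adjacent. In particular, if $(x_n)$ converges to $p\in\partial G$ and heads to $\xi$, then $\xi$ lies in the component of $p$.
\end{lem}

\begin{proof}
Let $U$ and $W$ be the domains of the two vertices. They are distinct, and by (H3) they are not transverse. Suppose $U\propnest W$. For all large $m$ and $n$, geodesics from $\pi_W(x_m)$ to $\pi_W(x_n)$ miss $\mc N_E(\rho^U_W)$. Then (H4) shows that $(\pi_U(x_n))$ is bounded, which is false. The case $W\propnest U$ is symmetric, so $U\perp W$. The last statement follows from (B2).
\end{proof}

\begin{prop}\label{prop:far}
Let $\gamma^n$ be monotone paths from $x_n$ to $y_n$, where $x_n\to p\in\partial G$ and $y_n\to q\in\partial G$.
\begin{enumerate}
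\item If $d(1,\gamma^n)$ is bounded, then $p\ne q$.
\item If $d(1,\gamma^n)\to\infty$, then $p$ and $q$ lie in the same component.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $p=q$, then both sequences head to a vertex $\xi$ of $p$. By \eqref{eq:h}, the minimum of $h_\xi$ on $\gamma^n$ tends to infinity, so the paths leave every ball.

(2) Let $X$ and $Y$ be the sets of vertices to which $(x_n)$ and $(y_n)$ head. By Lemma~\ref{lem:heads} and (H2), each has at most $E$ elements. Pass to a subsequence that maximizes $|X|+|Y|$. Then $h_\xi(x_n)$ is bounded for each $\xi\notin X$, and $h_\xi(y_n)$ is bounded for each $\xi\notin Y$. The sets $X$ and $Y$ are non-empty and lie in the components of $p$ and $q$, respectively. We may therefore assume that they are disjoint.

Put $h_X=\max_{\xi\in X}h_\xi$ and $h_Y=\max_{\xi\in Y}h_\xi$. For large $n$, the function $h_X-h_Y$ is positive at $x_n$ and negative at $y_n$. So there are points $z_n\in\gamma^n$ at which $|h_X-h_Y|$ is uniformly bounded. As $d(1,z_n)\to\infty$, we may assume that $(z_n)$ heads to a vertex $\zeta$. The upper bound in \eqref{eq:h} gives $\zeta\in X\cup Y$. Hence one of $h_X(z_n)$ and $h_Y(z_n)$ tends to infinity, and therefore both do. A further subsequence of $(z_n)$ heads both to a vertex of $X$ and to a vertex of $Y$. These vertices are adjacent by Lemma~\ref{lem:heads}.
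\end{proof}

\begin{cor}\label{cor:two}
An infinite hierarchically quasiconvex subgroup $H$ has at least two limit points. In particular, $|\partial G|\ge2$.
\end{cor}

\begin{proof}
Take longer and longer monotone paths with endpoints in $H$, and translate them by elements of $H$ so that their midpoints lie in a fixed ball. Both endpoints leave every ball. Pass to a convergent subsequence and apply Proposition~\ref{prop:far}(1).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:maps}}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
\textbf{Step 1:} $M$ is the boundary of a $\mc Q$--visible compactification.

The fibers of $f$, together with the points of $G$, are the classes of a closed invariant equivalence relation on $\overline G$. The quotient is compact and Hausdorff, so it is a compactification $\overline M=G\sqcup M$.

Suppose visibility fails for an entourage $\uu$. Then there are monotone paths missing $B(n)$ whose endpoints satisfy $(x_n,y_n)\notin\uu$. We may assume $x_n\to p$ and $y_n\to q$ in $\overline G$. By Proposition~\ref{prop:far}(2), the points $p$ and $q$ lie in one component, so $f(p)=f(q)$. Thus $(x_n,y_n)$ converges to a point of the diagonal of $\overline M\times\overline M$, a contradiction.

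In particular, the action on $M$ is a convergence action by Theorem~\ref{thm:horo}.

\medskip\noindent\textbf{Step 2:} If (2) fails, then $M$ is a Bowditch boundary.

Let $\gamma$ be a horocycle based at $m$, and choose an accumulation point in $\partial G$ of each of its two ends. Both lie in $f^{-1}(m)$, and they are distinct by Proposition~\ref{prop:far}(1). So fewer than $2^{\aleph_0}$ points are bases of horocycles. Theorem~\ref{thm:horo} provides a peripheral structure $\mc P$ and an equivariant homeomorphism $\phi\colon M\to\partial(G,\mc P)$.

\medskip\noindent\textbf{Step 3:} The map $\phi\circ f$ equals the map $\Psi$ of Theorem~\ref{thm:ABR}.

Let $p\in\partial G$. Choose a net $g_\alpha\to p$ in $G$ whose inverses converge both in $\overline M$ and in the compactified cusped space. By Lemma~\ref{lem:visible}(4), we have $g_\alpha x\to f(p)$ for all but at most one $x\in M$. Since $g_\alpha\to\Psi(p)$ in the cusped space, we also have $g_\alpha\phi(x)\to\Psi(p)$ for all but at most one $x$. As $M$ is infinite and $\phi$ is equivariant, $\phi(f(p))=\Psi(p)$.

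Peripheral limit sets have at least two points by Corollary~\ref{cor:two}, so (1) holds. The two alternatives are exclusive because there are only countably many peripheral cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ABR} and Corollary~\ref{cor:two}, the limit sets of the cosets of any peripheral structure form a countable admissible family with Hausdorff quotient. This proves that (1) implies (2), and that every peripheral structure arises in this way. Clearly (2) implies (3).

Assume (3). An interior point of a simplex of positive dimension lies in some member of $\mc L$, and that member contains the whole simplex. So the quotient map $\partial G\to\partial G/\mc L$ is constant on simplices. Its image has at least two points, because $|\partial G|\ge2$ and the members of $\mc L$ are proper subsets. Its fibers with more than one point are exactly the members of $\mc L$. Theorem~\ref{thm:maps} now gives (1).
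\end{proof}

\subsection{Recognizing Hausdorff quotients}
Suppose $p$ and $q$ lie in different components. By first countability and Proposition~\ref{prop:far}(2), there are disjoint open neighborhoods $O_p,O_q\subseteq\overline G$ and a radius $r$ such that every monotone path from $O_p$ to $O_q$ meets $B(r)$. Call $(O_p,O_q,r)$ a \emph{separating triple}.

\begin{lem}\label{lem:test}
Let $\mc L$ be an admissible family of closed sets. Suppose that, for each separating triple, only finitely many members meet both $O_p$ and $O_q$. Then $\partial G/\mc L$ is Hausdorff.
\end{lem}

\begin{proof}
Two points $p,q$ with different images lie in different components, so they have a separating triple. Each of the finitely many members meeting both $O_p$ and $O_q$ misses $p$ or $q$. Remove it from the corresponding neighborhood. No point of the resulting neighborhood of $p$ is identified with a point of the resulting neighborhood of $q$. So the equivalence relation is closed, and the quotient is Hausdorff.
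\end{proof}

\begin{rem}\label{rem:ABR}
Let $H$ be hierarchically quasiconvex. If $\Lambda(gH)$ meets both sets of a separating triple, then a monotone path with endpoints in $gH$ meets $B(r)$. This bounds $d(1,gH)$, so it happens for only finitely many cosets. Hence Lemma~\ref{lem:test} and Theorem~\ref{thm:main} recover the sufficient condition for relative hyperbolicity in \cite[Theorem 4.3]{ABR}, which we have not used.
\end{rem}

\section{The components of the simplicial boundary}\label{sec:components}

In this section we prove Theorem~\ref{thm:wide} and Corollary~\ref{cor:flats}. We first show that the stabilizer of a component coarsely contains the associated product regions. We then show that a non-trivial component is either a closed join, or is unbounded and not closed.

\subsection{Product regions and stabilizers}
Put $\kappa=\lambda+4E$ and
\[\PP_U=\{x\in G: d_T(x,\rho^U_T)\le\kappa\text{ whenever }U\trans T\text{ or }U\propnest T\}.\]
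Then $g\PP_U=\PP_{gU}$. By (H6), the projection of $\PP_U$ to $\mc CU$ is coarsely onto. The next lemma is a version of a well known property of hierarchy paths; see \cite[Proposition 4.24]{RST}.

\begin{lem}\label{lem:enter}
A monotone path from $x$ to $y$ with $d_U(x,y)\ge8E$ meets $\PP_U$.
\end{lem}

\begin{proof}
Choose $z$ on the path with $d_U(x,z)>3E$ and $d_U(z,y)>3E$.

Suppose $U\propnest T$. By (H4), geodesics from $\pi_T(z)$ to $\pi_T(x)$ and to $\pi_T(y)$ contain points $a$ and $b$ of $\mc N_E(\rho^U_T)$. Then
\[d_T(x,y)\le d_T(x,z)+d_T(z,y)-d_T(z,a)-d_T(z,b)+3E.\]
So \eqref{eq:mono} gives $d_T(z,a)\le\lambda+3E$, and hence $d_T(z,\rho^U_T)\le\kappa$.

Suppose $U\trans T$ and $d_T(z,\rho^U_T)>E$. By (H3), $\pi_U(z)$ is $E$--close to $\rho^T_U$, so $\pi_U(x)$ and $\pi_U(y)$ are not. By (H3) again, $\pi_T(x)$ and $\pi_T(y)$ are $E$--close to $\rho^U_T$. Now \eqref{eq:mono} gives $d_T(x,z)\le\lambda+3E$, and again $d_T(z,\rho^U_T)\le\kappa$.
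\end{proof}

A cocompactness statement related to the next lemma appears in the work of Azuelos and Hagen on quasiflat closing \cite{AH}.

\begin{lem}\label{lem:cocompact}
If $U\perp W$ and both $\mc CU$ and $\mc CW$ are unbounded, then $\PP_U\subseteq\stab(U)\stab(W)B(r)$ for some $r$.
\end{lem}

\begin{proof}
For a domain $T$ and $t\ge0$, let $Y(T,t)$ be the set of $x\in G$ such that $\pi_T(xB(t))$ has diameter at least $E$. By (H5), the domain $x^{-1}T$ takes only finitely many values as $x$ ranges over $Y(T,t)$. So $Y(T,t)$ lies in a bounded neighborhood of $\stab(T)$.

Fix $a,b\in G$ with $d_U(1,a)\ge3E$ and $d_W(1,b)\ge3E$, and write $*$ for $*_U$. Let $y\in\PP_U$. All bounds below are independent of $y$.

The points $1*y$ and $a*y$ have boundedly close projections to every domain, so they are at bounded distance by (H5). Their projections to $\mc CU$ are at least $E$ apart. Hence $1*y\in Y(U,t)$ for some fixed $t$, and there is $g\in\stab(U)$ such that $g^{-1}(1*y)$ is boundedly close to $1$.

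Put $y'=g^{-1}y\in\PP_U$. Since $g$ permutes the domains orthogonal to $U$, the distances $d_T(1,y')$ for $T\perp U$ are uniformly bounded. By (H7) and (H5), both $y'*1$ and $y'*b$ are therefore boundedly close to $y'$. Their projections to $\mc CW$ are at least $E$ apart. So $y'\in Y(W,t')$ for some fixed $t'$, and $y'$ is boundedly close to $\stab(W)$.
\end{proof}

Now let $\Omega$ be a component with more than one point, let $H=\stab(\Omega)$, and let $\mf U$ be the set of domains of its vertices. Each $U\in\mf U$ is orthogonal to another domain in $\mf U$, so all of $\partial\mc CU$ lies in $\Omega$. Consequently, if $U$ and $gU$ both belong to $\mf U$, then $g\in H$.

It follows that $H$ contains $\stab(U)$ for each $U\in\mf U$ and acts on $\mf U$ with finitely many orbits. It also follows that there are finitely many $G$--orbits of such components. Lemma~\ref{lem:cocompact} gives a constant $R$ with
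\begin{equation}\label{eq:PU}
\PP_U\subseteq\mc N_R(H)\qquad\text{for all }U\in\mf U.
\end{equation}
In particular, $\pi_U(H)$ is unbounded for each $U\in\mf U$.

\subsection{A dichotomy for components}

\begin{prop}\label{prop:component}
With the notation above, exactly one of the following holds.
\begin{enumerate}
\item $\Omega$ has a $1$--skeleton of infinite diameter and is not closed in $\partial G$.
\item $\Omega$ is a join and is closed in $\partial G$. Moreover, there is $R'$ such that every monotone path with endpoints in $\mc N_R(H)$ lies in $\mc N_{R'}(H)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:eyries} and (H2), each $U\in\mf U$ is nested in exactly one eyrie of $H$.

\medskip\noindent\textit{Case 1: All domains in $\mf U$ are nested in the same eyrie $W$.}
Then $H$ fixes $W$. Also $W\notin\mf U$, since no domain in $\mf U$ is orthogonal to $W$. An isometric action on a hyperbolic space with unbounded orbits has non-empty limit set \cite[Proposition 3.1]{CCMT}. So some sequence $(g_n)$ in $H$ heads to a vertex $\xi\in\partial\mc CW$, and $\xi\notin\Omega$.

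If $U,U'\in\mf U$ are orthogonal, then $d_W(\rho^U_W,\rho^{U'}_W)\le2E$ by (H6). On the other hand, for a fixed $U\in\mf U$, the sets $\rho^{g_nU}_W=g_n\rho^U_W$ leave every bounded subset of $\mc CW$. So $\Omega$ has infinite diameter.

The set $\PP_U$ contains a sequence heading to a vertex in $\partial\mc CU$. By Lemma~\ref{lem:heads}, it has a limit point $p_0\in\Omega$. Pass to a subsequence so that the points $g_np_0\in\Omega$ converge to some $p$. By first countability, we can choose $x_n\in g_n\PP_U$ with $x_n\to p$. Since $d_W(x_n,g_n)$ is bounded, $(x_n)$ heads to $\xi$. Thus $p$ lies in the component of $\xi$, and $\Omega$ is not closed.

\medskip\noindent\textit{Case 2: At least two eyries contain domains of $\mf U$.}
Choose one of these eyries, and partition the vertices of $\Omega$ according to whether their domains are nested in it. By (H2), this exhibits $\Omega$ as a join. Moreover,
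\begin{equation}\label{eq:absorb}
\pi_T(H)\text{ unbounded}\quad\Longrightarrow\quad\partial\mc CT\subseteq\Omega.
\end{equation}
Indeed, such a $T$ is nested in an eyrie, so it is orthogonal to a domain of $\mf U$ nested in a different eyrie.

To see that $\Omega$ is closed, let $p_n\in\Omega$ converge to $p$, and pick $U_n\in\supp(p_n)$. By (B1) and (B2), there are $x_n\in G$ with $x_n\to p$ and $d_{U_n}(1,x_n)\ge En+8E$. By Lemma~\ref{lem:enter} and \eqref{eq:PU}, a monotone path from $1$ to $x_n$ contains a point $z_n\in\mc N_R(H)$ at time at least $n$. The subpaths from $z_n$ to $x_n$ leave every ball. So any accumulation point $q$ of $(z_n)$ lies in the component of $p$, by Proposition~\ref{prop:far}(2). By (B2) and \eqref{eq:absorb}, the vertices of $q$ lie in $\Omega$. Hence $p\in\Omega$.

Finally, suppose no $R'$ exists. Then there are arbitrarily long monotone paths that meet $\mc N_R(H)$ exactly in their endpoints. Translate them by $H$ to start in $B(R)$. A subsequence converges to a ray $\gamma$ with $\gamma_i\notin\mc N_R(H)$ for all $i\ge1$. Some subsequence of $(\gamma_i)$ heads to a vertex, say in $\partial\mc CT$. By \eqref{eq:mono}, the terminal points of our paths have unbounded projection to $\mc CT$, and hence so does $H$. Thus $T\in\mf U$ by \eqref{eq:absorb}. By Lemma~\ref{lem:enter}, the ray $(\gamma_i)_{i\ge1}$ meets $\PP_T$, contradicting \eqref{eq:PU}.
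\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Conditions (2), (3), and (4) are equivalent by Proposition~\ref{prop:component}, and (1) implies (2) by Theorem~\ref{thm:ABR}.

Assume (2). If there is only one component, then it is a join by Corollary~\ref{cor:two}, and $G$ is wide by Theorem~\ref{thm:ABR}(3). Otherwise, the components with more than one point form an admissible family $\mc L$ of closed sets, with finitely many orbits. We verify the hypothesis of Lemma~\ref{lem:test} one orbit at a time.

Let $\Omega\in\mc L$, with $H$, $R$, and $R'$ as in Proposition~\ref{prop:component}. Suppose $g\Omega$ meets both sets of a separating triple $(O_p,O_q,r)$. By (B2), there are domains $U,W\in g\mf U$ and group elements $x\in O_p$ and $y\in O_q$ with $d_U(1,x)\ge Er+8E$ and $d_W(1,y)\ge Er+8E$. A monotone path from $x$ to $y$ contains a point $z\in B(r)$. By Lemma~\ref{lem:enter} and \eqref{eq:PU}, it meets $\mc N_R(gH)$ on each side of $z$. So $d(1,gH)\le r+R'$, which leaves finitely many possibilities for $g\Omega$.

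By Theorem~\ref{thm:main}, the family $\mc L$ comes from a peripheral structure. The peripheral subgroups are hierarchically quasiconvex and their limit sets are joins, so they are wide by Theorem~\ref{thm:ABR}.
\end{proof}

\subsection{Virtually abelian peripheral subgroups}

\begin{lem}\label{lem:abelian}
A component $\Omega$ with more than one point is a finite complex if and only if its stabilizer $H$ is virtually abelian. In this case $\Omega$ is a sphere.
\end{lem}

\begin{proof}
We first show that $\mf U$ is finite under either hypothesis. This is clear if $\Omega$ is finite. Suppose instead that $A\le H$ is abelian of finite index. Each $a\in A$ moves the points of $\mc N_R(H)$ a bounded distance. So for $U\in\mf U$, the sets $\PP_U$ and $\PP_{aU}$ are at finite Hausdorff distance. Each of them then has unbounded projection to both $U$ and $aU$, which forces these domains to be equal or orthogonal. By (H2), the $A$--orbits in $\mf U$ are finite, and so $\mf U$ is finite.

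Write $\mf U=\{U_1,\dots,U_k\}$, where $k\ge2$. A finite index subgroup $H_0\le H$ fixes each $U_i$. By \eqref{eq:PU}, $H$ is at finite Hausdorff distance from each $\PP_{U_i}$, and $H_0$ acts coboundedly on each $\mc CU_i$. As above, the $U_i$ are pairwise orthogonal.

We claim that the projections of $H$ to domains outside $\mf U$ are uniformly bounded. If $T\notin\mf U$ and $\pi_T(H)$ is large enough, then $\mc CT$ is unbounded, and for each $i$ either $T\propnest U_i$ or $T\perp U_i$. In particular, $T$ is orthogonal to some $U_i$. Choose $a_n$ with $d_T(1,a_n)\to\infty$. A subsequence of $(a_n*_T1)$ heads to a vertex, whose domain $T'$ is nested in $T$ by (H7). Then $T'\perp U_i$, so $T'=U_j$ for some $j$. But $U_j\nest T$ is incompatible with both $T\propnest U_j$ and $T\perp U_j$. This proves the claim.

By the distance formula and (H6), $(H,d)$ is quasi-isometric to $\prod_i\mc CU_i$. In particular, $H$ is finitely generated and undistorted. An unbounded hyperbolic space with a cobounded action is a quasi-line if its boundary is finite or if the acting group is virtually abelian \cite[Section 3]{CCMT}. So under either hypothesis, each $\mc CU_i$ is a quasi-line. Then $\Omega$ is a join of $k$ two-point sets, which is a sphere. Also $H$ is quasi-isometric to $\mathbb Z^k$, and is therefore virtually abelian; see \cite{Sha}.
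\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flats}]
Suppose all components are finite. By Lemma~\ref{lem:abelian}, there is more than one component, since $G$ is not virtually abelian. The proof of Theorem~\ref{thm:wide} gives a peripheral structure whose members stabilize components, and these are virtually abelian by Lemma~\ref{lem:abelian}.

Conversely, suppose $G$ is hyperbolic relative to virtually abelian subgroups, and discard the finite ones. By Theorem~\ref{thm:ABR}(1), a component with more than one point lies in the limit set of a unique peripheral coset. Its stabilizer preserves that coset, so it is virtually abelian. Lemma~\ref{lem:abelian} completes the proof.
\end{proof}

\section{The necessity of the hypotheses}\label{sec:sharp}

We finish by showing that both hypotheses in Theorem~\ref{thm:main}(2) are needed. Our examples are hyperbolic groups with the structure consisting of a single domain, so $\partial G$ is the Gromov boundary and every point is an isolated vertex.

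The first example satisfies every hypothesis of \cite[Theorem 4.3]{ABR} except hierarchical quasiconvexity. It is in the spirit of the infinitely generated malnormal subgroups of free groups constructed by Das and Mj \cite{DM}.

\begin{prop}
The free group $G=F(a,b,c)$ has an infinitely generated subgroup $H$ such that $g\Lambda(H)\cap\Lambda(H)=\emptyset$ for all $g\notin H$. The translates of $\Lambda(H)$ form a countable admissible family of closed sets that does not cover $\partial G$ and does not come from a peripheral structure.
\end{prop}

\begin{proof}
Start with vertices $v_0,v_1,\dots$. For each $n\ge1$, attach an arc from $v_{n-1}$ to $v_n$ labeled $ba^nb$ and a loop at $v_n$ labeled $ca^nc$. The resulting graph immerses in the rose, so its fundamental group at $v_0$ is a subgroup $H\le G$ of infinite rank.

Each word $ba^nb$ or $ca^nc$ with $n\ge1$ labels exactly one path in the graph, and every infinite reduced path traverses one of these paths in some direction. So an infinite reduced word can be read from at most one vertex.

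Every point of $\Lambda(H)$ can be read from $v_0$. Suppose $g\xi=\eta$ with $\xi,\eta\in\Lambda(H)$. Write $\xi=x\zeta$ and $\eta=y\zeta$ as reduced words with $g=yx^{-1}$. The word $\zeta$ can be read from the endpoints of the paths labeled $x$ and $y$ that start at $v_0$. These endpoints therefore coincide, so $g\in H$.

No translate of $\Lambda(H)$ contains $a^\infty$. The stabilizer of $\Lambda(H)$ is $H$, whereas the stabilizer of a peripheral limit set is finitely generated.
\end{proof}

\begin{prop}
A closed hyperbolic surface group has an admissible family with Hausdorff quotient that does not come from a peripheral structure.
\end{prop}

\begin{proof}
Realize $G$ as the fiber group of a closed hyperbolic $3$--manifold, and let $f\colon S^1\to S^2$ be the Cannon--Thurston map \cite{CT}. Its fibers with more than one point form a non-empty admissible family with quotient $S^2$. If this family came from a peripheral structure, then $f$ would identify the two fixed points of a non-trivial peripheral element. But $f$ sends them to the two distinct fixed points of a loxodromic isometry of $\mathbb H^3$.
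\end{proof}

One case between Theorem~\ref{thm:main} and these examples is not settled here.

\begin{ques}\label{q:fg}
Let $\mc L$ be an admissible family with finitely many orbits, in which each member is the limit set of its stabilizer. If the stabilizers are finitely generated, must $\partial G/\mc L$ be Hausdorff?
\end{ques}

A negative answer for a hyperbolic group would give a finitely generated almost malnormal subgroup that is not quasiconvex. The question is thus a boundary version of Swarup's question on subgroups of finite height; see \cite{DM}.

\end{document}
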